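# High-energy neutrino attenuation in the Earth in nearly linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a method for computing the attenuation of high-energy neutrinos in the Earth whose cost on a grid of $N$ energies is $N$ times a power of a logarithm. The eigenvector method of νFATE costs $N^3$, and any solver that applies the regeneration matrix entry by entry costs at least $N^2$. The gain comes from an exact property of one-boson exchange: for arbitrary structure functions, regeneration is a sum of three positive convolutions in the energy transfer. The method also covers the two cases left open by νFATE, a finite tau lifetime (including energy losses) and oscillations into sterile states, in an Earth of varying density. We prove bounds on all discretization errors. For a given physical model, the spectrum at every zenith angle is obtained to accuracy $\epsilon$ in $\epsilon^{-1}\,\mathrm{polylog}(1/\epsilon)$ operations. This power of $\epsilon$ is optimal among cross sections of bounded logarithmic slope.

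## I. Introduction

Above a few tens of TeV, a neutrino that crosses the center of the Earth is more likely to interact than not. Analyses of upgoing events therefore need the attenuated spectrum, and those that fit the cross section or the density profile [1, 2] need it for many hypotheses.

Vincent, Argüelles and Kheirandish [3] met this need with νFATE. They diagonalize the cascade equation on $N$ energies, at a cost of order $N^3$, and then evaluate the solution at any column density. As they point out, this fails when the tau lifetime or oscillations matter, since the flux then depends on more than the column density. The nuSQuIDS package [4] includes oscillations by integrating the equations along each chord, with a cost of order $N^2$ per step and with taus that decay promptly. The iteration of Naumov and Perrone [5] and general algorithms for the action of a matrix exponential [6] also apply a dense kernel. Tau energy losses are usually treated by Monte Carlo [7–9], which needs of order $\epsilon^{-2}$ events for a statistical error $\epsilon$. Recent fast methods address scale-invariant charged-lepton transport [10] and coherent oscillations [11]. We know of no proven error bound for a solver of the combined problem.

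Here we solve the combined problem at a cost nearly linear in $N$, with such a bound. We use two facts. First, at fixed energy transfer, $E^2$ times the cross section is a quadratic polynomial in the neutrino energy. This is the basis of the low-$\nu$ method of flux measurement [12], and it turns regeneration into a convolution. Second, interactions remove energy from the cascade, which makes the flux a bounded analytic function of depth and angle in a complex sector.

The numerical tools are borrowed: convolution on nested grids from Hackbusch [13], the recursive triangular solve from Hairer, Lubich and Schlichte [14], and geometrically graded steps from Schötzau and Schwab [15]. The analyticity has a counterpart for scalar fragmentation equations [16].

Section II sets up the equations. Section III describes the method and states the main theorem. Section IV proves the error bounds and the lower bound on the cost. Appendix A supplies a stability estimate.

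## II. Cascade equations

Fix $s>0$ and let $F=E^{s+1}d\phi/dE$, for $M\le E_{\min}\le E\le E_{\max}$, where $M$ is the nucleon mass. We set $F=0$ above $E_{\max}$. A prime denotes the derivative with respect to $t=\ln E$.

The flux $F$ is a block-diagonal matrix. Each block is the density matrix of a set of oscillating flavors or the flux of a single species, such as a tau. The largest block has size $d$. Along a chord, with path length $l$ and nucleon density $n(l)$,

$$
\begin{aligned}
\partial_lF&=(nA+B)F,\\
AF&=-i[V,F]-\tfrac12\{\sigma,F\}+CF+SF,\\
BF&=-i[H,F]-\tfrac12\{\Gamma,F\}+DF .
\end{aligned}\tag{1}
$$

Here $V$ is the constant matter potential per nucleon and $H\propto1/E$ is the vacuum Hamiltonian. The diagonal matrices $\sigma$ and $\Gamma$ contain the cross sections and decay rates, and $S$ describes tau energy loss.

The gains from scattering and decay, $C$ and $D$, are finite sums of channels $F\mapsto P(kF)P^\dagger$. The matrix $P$ is either the projector on the active flavors of a block or a transition $|\beta\rangle\langle\alpha|$. The scalar kernel $k$ is of one of two types.

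The first type describes neutral-current scattering and tau production. Let a lepton go from energy $\tilde E$ to $E=\tilde E-\nu$. For massless leptons and an unpolarized target, one-boson exchange gives the helicity decomposition [17]

$$
\tilde E^2\frac{d^2\sigma}{d\nu\,dQ^2}=w_+^2W_L+w_-^2W_R+2w_+w_-W_S,\qquad
w_\pm=\tfrac12\Big(\tilde E+E\pm\sqrt{\nu^2+Q^2}\Big).\tag{2}
$$

The functions $W_{L,R,S}\ge0$, which include the couplings and propagator, depend only on $\nu$ and $Q^2$. The upper limit on $Q^2$ is $\min(2M\nu,4E\tilde E)$. For $E\ge M/2$ this equals $2M\nu$, which depends only on $\nu$. In this range $\delta=(\sqrt{\nu^2+Q^2}-\nu)/2$ lies in $[0,M/2]$, and

$$
w_-=(E-M/2)+(M/2-\delta),\qquad w_+=(E-M/2)+(M/2+\nu+\delta).
$$

Both are linear in $E-M/2$ with nonnegative coefficients. Integrating over $Q^2$ gives

$$
\frac{d\sigma}{dE}=\frac1{\tilde E^2}\sum_{a=0}^2(E-M/2)^af_a(\nu),\qquad f_a\ge0.\tag{3}
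$$

This holds for any parton distributions and to all orders in QCD. Each term yields a kernel

$$
kF(E)=p_a(E)\int_0^\infty d\nu\,f(\nu)\frac{F(E+\nu)}{(E+\nu)^{s+3}},\qquad p_a=E^{s+1}(E-M/2)^a.\tag{4}
$$

The second type describes tau decay and the Glashow resonance. These have a rate $b(\tilde E)$ and a fixed integrable spectrum $g(z)$ in $z=E/\tilde E$:

$$
kF(E)=\int_0^1dz\,g(z)z^s\,(bF)(E/z).\tag{5}
$$

We model tau energy loss by finitely many processes with the same separable form, and write the formulas for one of them. Put $y=-\ln z$, $d\mu=g(z)z^sdz$ and $\kappa=\int(1-z^s)g\,dz$. The gain and loss terms then combine into an absorption $\sigma_\tau=\kappa b$ and

$$
SF=\mathcal J(bF),\qquad \mathcal JG(t)=\int d\mu(y)\,[G(t+y)-G(t)].\tag{6}
$$

Note that $\int y\,d\mu\le\kappa/s$. Let $\bar y=\kappa/(\kappa+\int d\mu)$ be the mean fraction of $E^s$ lost per collision. We take the smallest value if there are several processes, and $\bar y=1$ if there are none. Taus have no other collisions, and neutrinos are stable. Active flavors have $\sigma>0$, while sterile flavors are neither scattered nor produced by $C$ or $D$.

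We assume three conditions.

1. **Inelasticity.** For each species and energy, the rates of the channels in $C$, weighted by $z^s$, sum to at most $Z\sigma$. Those in $D$ sum to at most $Z\Gamma$. Here $Z<1$, and we may take $Z\ge2/3$.
2. **Bounded slopes.** The functions $\sigma$, $\Gamma$ and $b$ have logarithmic slopes at most $K$ in modulus. Each kernel (4) obeys $E^{a-2}\int_0^{2E}f\,d\nu\le K\sigma(E)$ for the flavors on which it acts. The rates in Eq. (6) obey $|b'|\le sb/3$ and $|b''|,|b'''|\le Kb$.
3. **Layered Earth.** There are finitely many concentric shells. On each closed shell, $n$ is a positive analytic function of the squared radius, as in PREM [18]. The detector is at the surface.

For $s=1$, condition 1 says that a fixed fraction of the energy leaves the cascade in an average interaction. Standard mean inelasticities [19] suggest $Z\approx0.8$. By Eq. (3), the integral in condition 2 is at most $16\sigma(4E)$, so the bound on it only excludes faster than power-law growth. No smoothness of $f$ or $g$ is needed.

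We measure errors by

$$
\|F\|=\int dt\sum_{\alpha\beta}|F_{\alpha\beta}|,\qquad \|F\|_{k}=\sum_{j\le k}\|\partial_t^jF\|.\tag{7}
$$

The derivatives are those of $F$ continued by zero above $E_{\max}$. For an incoming spectrum $E^{-\gamma}$ and $s=\gamma-1$, the norm measures the absolute error on the attenuation factor, integrated over $\ln E$.

Finally, let $X$ be the Earth's diameter, and let $|H|$ be the largest absolute row sum of $H$ over all energies. With $\omega=2(|H|+n_{\max}|V|)$, the number $\Phi=\omega X$ bounds the oscillation phase.

## III. Fast solution

**Energy grid.** Take $E_{\max}/E_{\min}$ to be a power of two. Cut each octave into $m$ bins of width $h=\ln2/m$ in $t$, giving $N$ bins in all. Let $\Pi$ denote averaging over bins, and replace $\sigma,\Gamma,H,b$ by their averages.

In Eqs. (5) and (6), replace a shift $y=(i+w)h$, with $i$ an integer and $0\le w<1$, by the shifts $ih$ and $(i+1)h$ with weights $1-w$ and $w$. Each of these operators becomes a Toeplitz matrix times a diagonal one. We write $\mathcal J_h$ for the new $\mathcal J$.

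Equation (4) is a convolution in $E$ rather than $t$. For each octave $[E_j,2E_j)$, divide $[0,2E_j)$ into cells of width $\Delta_j=E_j/m$ and proceed as follows.

1. Restrict $F/E^{s+3}$ to the octave, call the result $G_j$, and average it over the cells.
2. Convolve with $f$, replacing each transfer $\nu\in((i-1)\Delta_j,i\Delta_j]$ by $\tilde\nu=(i+1)\Delta_j$. This is a discrete convolution with $2m$ integrals of $f$.
3. Add the octaves from the top down. In passing from octave $j$ to $j-1$, split in two the cells of the running sum that lie below $E_j$.
4. Multiply by $p_a$, which defines $\tilde kF$, and apply $\Pi$.

A parton distribution set thus enters through $O(N)$ numbers.

Since $\nu+\Delta_j\le\tilde\nu<\nu+2\Delta_j$, no particle ends above its true final energy. The resulting matrices $A_N,B_N$ are therefore block triangular in energy. Condition 1 still holds, because $E^s(E-M/2)^a$ is increasing. Let $F_N$ solve Eq. (1) with these matrices and initial value $\Pi F_0$.

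Every kernel, restricted to any $q$ consecutive bins, can be applied by fast Fourier transform in $O(q\log 2q)$ operations. For Toeplitz matrices this is standard. For Eq. (4), the window meets at most $q/m+2$ octaves. Each needs $O(\min(m,q))$ cells, because a bin below $2E_j$ is narrower than $2\Delta_j$. Conversion between bins and cells has linear cost.

**Depth.** Define $\Lambda$ and $\vartheta$ by

$$
\Lambda=N\big[1+\Phi+X\max(n_{\max}\sigma+\Gamma)\big],\qquad
1-\cos\vartheta=\min\Big\{1-Z,\ \max\Big(\bar y,\frac{sh}{1+sh}\Big)\Big\}.\tag{8}
$$

The shell boundaries cut a chord into segments. At distance $l$ into a segment, take a step of length $\varrho(l)/2$, truncated at the end of the segment, where

$$
\varrho(l)=c_0\max\Big\{\frac X\Lambda,\ \min\Big(\vartheta l,\frac X{1+\Phi}\Big)\Big\}\tag{9}
$$

and $c_0$ is a small constant. The steps are first uniform, then grow geometrically, and are finally uniform again. Their number is $O(1+\Phi+\vartheta^{-1}\ln\Lambda)$. A short tau decay length is therefore paid for only logarithmically.

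With $l$ measured from the start of the chord, $\psi=e^{-2l/X}F_N$ obeys $\partial_l\psi=\mathcal G\psi$, where $\mathcal G=nA_N+B_N-2/X$. We seek a continuous $\tilde\psi$ with the same initial value, polynomial of degree $p$ on each step, such that

$$
\partial_l\tilde\psi=\mathcal G\tilde\psi\quad\text{at the $p$ Gauss–Legendre nodes of each step.}\tag{10}
$$

On each step this is a block triangular system, which we solve recursively. Solve for the upper half of the energies, apply the kernels at the $p$ nodes to find their contribution to the lower half, and then solve for the lower half. A single bin requires a linear system of size $O(p)$. One step thus costs $O(pN\log^2N+p^3N)$.

**Zenith angle.** Group the chords by their deepest shell, and label those in a group by the half-length $u$ of their segment in that shell. Divide the range of $u$ into intervals by the rule (9), with $u$ in place of $l$. Solve Eq. (10) at $p$ Chebyshev points of each interval and interpolate between them.

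Below, $c$ and $O(\cdot)$ denote constants that may depend on $s,Z,K$, the energy range, the list of species and channels, and the shapes of the neutrino cross sections, decay spectra and Earth profile. They do not depend on $N$, $\epsilon$, $\Phi$, the loss spectrum $\mu$, or the overall scales of $n$ and $\Gamma$. We count exact arithmetic operations, taking the $O(N)$ tabulated integrals as input.

**Theorem.** *Assume conditions 1–3, and let $N$ exceed a constant of this kind. For $0<\epsilon<1/2$ put*

$$
L=\ln(\Lambda/\epsilon),\qquad T=1+\Phi+L\min(\bar y^{-1/2},N^{1/2}).
$$

*(a) Everywhere on every chord,*

$$
\|F_N-F\|\le\frac{c\,(1+\Phi)^2}{\bar yN}\|F_0\|_1 .\tag{11}
$$

*If also the second $t$-derivatives of $\sigma,\Gamma,b$ are at most $K$ times these functions in modulus, the error is at most $c(1+\Phi)^3\|F_0\|_2/N$, for every $\bar y$.*

*(b) The method gives $F_N$ along a whole chord, with error at most $\epsilon\|F_0\|$, in $O(TNL^3)$ operations.*

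*(c) It gives $F_N$ at the detector for all zenith angles, with the same error, in $O(T^2NL^4)$ operations. Each later evaluation at one energy and angle costs $O(L)$.*

*(d) For the equations solved by νFATE, $O(NL^4)$ operations cover all column densities, and so all angles and Earth models.*

For a fixed physical model, taking $N\propto1/\epsilon$ solves the continuum problem at all angles in $O(\epsilon^{-1}\ln^6(1/\epsilon))$ operations. On a first-order grid, diagonalization costs $\epsilon^{-3}$ and dense propagation at least $\epsilon^{-2}$.

The operation counts follow from the construction once we know that $p=O(L)$ suffices, since $\vartheta^{-1}\le c\min(\bar y^{-1/2},N^{1/2})$. We now prove this and the remaining claims.

## IV. Numerical errors on neutrino attenuation

### A. Stability of the cascade

The next two lemmas hold both in the continuum and on the grid. Kernels of either sign are allowed if their absolute values satisfy the stated conditions. The trace norm $\|F\|_{\rm tr}=\int dt\,{\rm tr}|F|$ obeys $\|F\|_{\rm tr}\le\|F\|\le d\|F\|_{\rm tr}$.

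**Lemma 1.** *Count $S$ as both a gain and a loss. Suppose that in each of $A$ and $B$ the weighted gain rates are at most $Z_*\le1$ times the loss rates. Let $\partial_\xi F=(\zeta_1A+\zeta_2B)F$, with complex $\zeta_i(\xi)$ such that ${\rm Re}\,\zeta_i\ge Z_*|\zeta_i|$. Then*

$$
\|F(\xi)\|\le d\,\|F(0)\|\exp\Big[2\int_0^\xi\big(|{\rm Im}\,\zeta_1||V|+|{\rm Im}\,\zeta_2||H|\big)\Big].\tag{12}
$$

*Proof.* We bound the growth of the trace norm. By the singular value decomposition at each energy, it suffices to consider $|\varphi\rangle\langle\chi|$, with unit vectors, at one energy. Let $\hat\sigma$ be the total loss cross section, and put $\hat H=\zeta_1V+\zeta_2H$ and $\hat\Gamma=\zeta_1\hat\sigma+\zeta_2\Gamma$. The terms local in energy change the norm at the rate

$$
\langle{\rm Im}\,\hat H\rangle_\varphi-\langle{\rm Im}\,\hat H\rangle_\chi-\tfrac12\langle{\rm Re}\,\hat\Gamma\rangle_\varphi-\tfrac12\langle{\rm Re}\,\hat\Gamma\rangle_\chi .
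$$

Each channel adds at most its weighted rate times $|\zeta_i|$ times

$$
|P\varphi|\,|P\chi|\le\tfrac12\big(\langle P^\dagger P\rangle_\varphi+\langle P^\dagger P\rangle_\chi\big).
$$

By hypothesis, the sum of these gains is no larger than the two loss terms. Only the Hamiltonian terms remain, and integration gives Eq. (12). ∎

On the grid we may take $Z_*=\cos\vartheta$. Indeed, the total weight of the nonzero shifts in $\mathcal J_h$ is

$$
\mu_h=\int\min(1,y/h)\,d\mu\le\min\Big(\int d\mu,\ \frac\kappa{sh}\Big),
$$

and the ratio of gain to loss for tau collisions is at most $\mu_h/(\mu_h+\kappa)$.

Next let $\lambda_\alpha=n\sigma_\alpha+\Gamma_\alpha$, and define

$$
|F|_\lambda=\int dt\sum_{\alpha\beta}\tfrac12(\lambda_\alpha+\lambda_\beta)|F_{\alpha\beta}|,\qquad
\mathcal I[F]=\sup_l\|F\|+\int dl\,\big(|F|_\lambda+\omega\|F\|\big).
$$

**Lemma 2.** *If $\partial_lF=(nA+B)F+R$ and $\Sigma=\|F(0)\|+\int\|R\|\,dl$, then*

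$$
\|F(l)\|\le d\,\Sigma,\qquad \mathcal I[F]\le\mathcal N\Sigma,\qquad \mathcal N=\frac{2d(1+\Phi)}{1-Z}.\tag{13}
$$

*Proof.* The first bound follows from Lemma 1 with real $\zeta_i$ and Duhamel's formula. For the second, estimate Eq. (1) entry by entry. The term $S$ does not increase the norm. An off-diagonal entry feeds only channels common to its two flavors, so condition 1 applies to it too. Hence

$$
\partial_l\|F\|\le-(1-Z)|F|_\lambda+\omega\|F\|+\|R\|.
$$

Integration gives $(1-Z)\int|F|_\lambda\,dl\le(1+d\Phi)\Sigma$. Adding the other two terms of $\mathcal I$ proves the claim. ∎

### B. Error from the energy grid

We first bound the energy derivatives of the exact flux. For kernels (4) and (5), respectively,

$$
(kF)'=(\ln p_a)'\,kF+k_z\big[F'-(s+3)F\big],\qquad (kF)'=kF'+k(b'F/b),
$$

where $k_z$ is $k$ with an extra factor $z\le1$. Also $\mathcal J=W\partial_t$, where $W$ is convolution with the tail $\mu((y,\infty))$ and has norm at most $\kappa/s$. Therefore

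$$
\begin{aligned}
(SF)'&=SF'+W(b'F')+W(b''F),\\
(SF)''&=SF''+W(2b'F'')+W(3b''F'+b'''F).
\end{aligned}
$$

In each line, the middle term is an additional tau channel. Its weighted rate is at most $2\sigma_\tau/3\le Z\sigma_\tau$.

It follows that $F'$ solves an equation covered by Lemma 2. By condition 2, its source is at most $c(|F|_\lambda+\omega\|F\|)$. Under the extra hypothesis in (a), the same holds for $F''$, with a source bounded by the corresponding quantities for $F$ and $F'$. Applying Lemma 2 successively,

$$
\mathcal I[\partial_t^kF]\le c\,\mathcal N^{k+1}\|F_0\|_k,\qquad k=0,1,2.\tag{14}
$$

The difference $F_N-\Pi F$ starts at zero and solves the grid equation with source

$$
R=(nA_N+B_N)\Pi F-\Pi(nA+B)F.
$$

We use $\|\Pi G-G\|\le h\|G'\|$ and the fact that rates vary by a relative amount $O(h)$ within a bin. The local terms, the kernels (5), and the terms $\Pi\tilde k(\Pi F-F)$ then contribute at most

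$$
ch\big(|F|_\lambda+|F'|_\lambda+\omega\|F\|\big).\tag{15}
$$

For Eq. (5) we have also used that a shift followed by $\Pi$, acting on a binned function, equals the interpolated shift.

Two contributions remain. The first is $\Pi(\tilde k-k)F$. Averaging $G_j$ over cells and altering the shift by at most $2\Delta_j$ changes it in $L^1(dE)$ by at most $3\Delta_j\,{\rm Var}\,G_j$. The total variation, including the jumps at the ends of the octave, obeys

$$
{\rm Var}\,G_j\le cE_j^{-s-3}\int_{{\rm octave}\ j}(|F|+|F'|)\,dt .
$$

Since $p_a/E\le(2E_j)^{s+a}$ on the output, octave $j$ contributes at most

$$
\frac cm\,E_j^{a-2}\int_0^{2E_j}f\,d\nu\int_{{\rm octave}\ j}(|F|+|F'|)\,dt .
$$

After multiplication by $n$ and summation over $j$, condition 2 bounds this by Eq. (15).

The second comes from tau losses. As $\mathcal J_h$ commutes with $\Pi$, it equals $n$ times

$$
\mathcal J_h\big[(\Pi b)(\Pi F)-\Pi(bF)\big]+\Pi(\mathcal J_h-\mathcal J)(bF).\tag{16}
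$$

The bracket is $-\Pi[(b-\Pi b)(F-\Pi F)]$, with norm at most $ch^2\|bF'\|$. Since $\|\mathcal J_h\|\le2\kappa/(sh)$, the first term again fits in Eq. (15).

Linear interpolation of a shift $y=(i+w)h$ has error at most $2w(1-w)h\|G'\|$, and also at most $\frac12w(1-w)h^2\|G''\|$. Using $wh\le y$, the second term of Eq. (16) is at most

$$
\frac{h\kappa}2\min\big(\bar y^{-1}\|(bF)'\|,\ s^{-1}\|(bF)''\|\big).
$$

Finally, $\|F_N-F\|\le d\int\|R\|\,dl+h\|F'\|$. Inserting these estimates and Eq. (14) proves (a).

### C. Error from the depth expansion

Consider a point at distance $l$ into a segment. We claim that $F_N$ continues analytically to the disc of radius $\varrho(l)$ around it, with norm at most $c\|F_0\|$.

Analyticity follows from condition 3 and the linearity of the equation. When $\varrho=c_0X/\Lambda$, the bound follows from Grönwall's inequality, because the generator has norm at most $c\Lambda/X$. Otherwise, join the start of the segment to a point $\zeta$ of the disc by a straight line. Along it, Lemma 1 applies with $\zeta_1=\zeta n(\xi\zeta)$ and $\zeta_2=\zeta$. For small $c_0$ both have argument at most $\vartheta$ in modulus. The exponent in Eq. (12) is at most $c\varrho\omega\le c$, which proves the claim.

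On each step, replace $\partial_l\psi$ by its Taylor polynomial of degree $p-1$ about the left end, and integrate from the start of the chord. This gives a continuous piecewise polynomial $Y$ of degree $p$. A step covers at most half the radius of its disc, so Cauchy's estimates give

$$
\|Y-\psi\|\le c\Lambda2^{-p}\|F_0\|,\qquad X\|R\|\le c\Lambda^22^{-p}\|F_0\|,\qquad R=\mathcal GY-\partial_lY.\tag{17}
$$

Appendix A constructs an inner product, independent of $l$, in which

$$
{\rm Re}\,\langle G,\mathcal G(l)G\rangle_v\le-\|G\|_v^2/X,\qquad \|G\|_v\le\|G\|\le c\Lambda^{1/2}\|G\|_v.\tag{18}
$$

We now use the standard energy argument for Gauss collocation [20]. The difference $e=\tilde\psi-Y$ vanishes initially and satisfies $\partial_le=\mathcal Ge+R$ at the nodes. Gauss quadrature, with weights $w_i>0$, is exact for $\partial_l\|e\|_v^2$, which has degree $2p-1$. Summing over all steps,

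$$
0\le\tfrac12\|e({\rm end})\|_v^2\le\sum_iw_i\big(-\|e_i\|_v^2/X+\|e_i\|_v\|R_i\|_v\big).
$$

By Cauchy–Schwarz, $\sum_iw_i\|e_i\|_v^2\le X^2\sum_iw_i\|R_i\|_v^2$. The same inequality with $R=0$ shows that Eq. (10) has a unique solution on each step.

The quadrature is also exact for $\|\partial_le\|_v^2$. Hence

$$
\sup_l\|e\|_v\le\Big(X\int\|\partial_le\|_v^2\,dl\Big)^{1/2}\le X\big(1+X\max\|\mathcal G\|_v\big)\max\|R\|_v .
$$

Combining this with Eqs. (17) and (18),

$$
\sup_l\|\tilde\psi-\psi\|\le c\Lambda^42^{-p}\|F_0\|.\tag{19}
$$

Thus $p=O(L)$ suffices, which proves (b).

The constant in Eq. (19) is not optimized. For a computed flux $\tilde F=e^{2l/X}\tilde\psi$, Lemma 2 gives a check with no unspecified constant:

$$
\|\tilde F-F_N\|\le d\int\big\|\partial_l\tilde F-(nA_N+B_N)\tilde F\big\|\,dl .
$$

### D. Error from interpolation in zenith angle

Let the deepest shell have outer radius $r_k$. A chord crosses a sphere of radius $r_j>r_k$ at distance $(r_j^2-r_k^2+u^2)^{1/2}$ from its midpoint. This is analytic in a fixed complex neighborhood of the range of $u$. The central segment has length $2u$, and all other segments have lengths bounded below by a constant times $X$.

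Map each segment linearly onto $0\le\xi\le1$. The equation takes the form of Lemma 1, with $\zeta_2$ the length of the segment and $\zeta_1=n\zeta_2$. Both are analytic in $u$.

Now let $|u-u_0|\le\varrho(u_0)$, with $u_0$ real. If $\varrho=c_0X/\Lambda$, the generator in $\xi$ changes by $O(1)$ in norm, and Duhamel's formula bounds the solution by $c\|F_0\|$. Otherwise, all lengths and densities change by relative amounts $O(c_0\vartheta)$, and the exponent in Eq. (12) is again $O(\varrho\omega)$. Lemma 1 then gives the same bound.

The disc contains the Bernstein ellipse of parameter 2 around $[u_0,u_0+\varrho/2]$. For a function bounded in this ellipse, interpolation at $p$ Chebyshev points has error at most $c2^{-p}$ times the bound. It amplifies errors in the data by $O(\ln p)$ [21]. There are $O(T)$ intervals, so $O(TL)$ chords suffice. This proves (c).

### E. Dependence on column density alone

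The equations of Ref. [3] have no oscillations or tau losses, and taus decay on the spot. To recover them, take $V=H=S=0$ and $n=1$, so that $l$ is the column density $x$ and $X$ is its largest value. Give the taus a constant decay rate $\Gamma$, and let none be present initially. Then

$$
\partial_xF_\nu=A_\nu F_\nu+\Gamma\hat DF_\tau,\qquad \partial_xF_\tau=C_\tau F_\nu-\Gamma F_\tau,
$$

where $\hat D$ is the normalized decay kernel. The on-the-spot generator is $\mathcal M=A_\nu+\hat DC_\tau$. It generates contractions and has norm at most $2\sigma_{\max}$.

The combination $G=F_\nu+\hat DF_\tau$ obeys $\partial_xG=\mathcal MG-\mathcal M\hat DF_\tau$. We have $\|F_\tau\|\le\sigma_{\max}\|F_0\|/\Gamma$ from the tau equation, and $\Gamma\int\|F_\tau\|\,dx\le\mathcal N\|F_0\|$ from Lemma 2. Hence

$$
\|F_\nu-e^{x\mathcal M}F_0\|\le(1+2\mathcal N)\frac{\sigma_{\max}}\Gamma\|F_0\|.
$$

Choosing $\Gamma=(1+2\mathcal N)\sigma_{\max}/\epsilon$ changes $L$ by at most a constant factor and leaves Eq. (11) unchanged. Here $T=O(L)$, so a single application of (b) proves (d).

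### F. A lower bound on the cost

The factor $1/\epsilon$ is needed even for pure absorption. The argument is a standard one from the theory of widths [22].

Take $F_0=1$ on an octave $[E_0,2E_0]$, and divide the octave into $2k$ equal cells. Let $\varphi_j$ be the tent function on cell $j$ with slopes $\pm1/(2E_0)$. At a fixed column density $x$, consider the increasing cross sections

$$
x\sigma(E)=E/E_0+\sum_{j=1}^{2k}c_j\varphi_j(E),\qquad |c_j|\le1.
$$

They all satisfy condition 2 with one value of $K$.

Suppose a deterministic algorithm reads at most $k$ values or integrals of $\sigma$, possibly chosen adaptively. The vectors $(c_j)$ that give the same readings as the zero vector form a central section of the cube, of dimension at least $k$. A vertex of this section has at least $k$ coordinates equal to $\pm1$.

That vertex and its negative produce the same output. Their transmitted spectra $F_0e^{-x\sigma}$, however, differ on $k$ cells of width of order $1/k$, by an amount of order $1/k$. One of the two errors is therefore at least of order $1/k$. Accuracy $\epsilon$ requires of order $1/\epsilon$ readings.

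## V. Summary

We have described a solver for neutrino transport through the Earth, with three results.

1. For the problem treated by νFATE, the cost falls from $N^3$ to $O(NL^4)$, for arbitrary structure functions. A scan over parton distributions needs $O(N)$ tabulated numbers per set instead of $O(N^2)$.
2. A finite tau lifetime, tau energy losses and sterile oscillations can be included together in a layered Earth. One computation still serves all zenith angles. For a fixed model, its cost is nearly linear in $N$ and logarithmic in the shortest decay length.
3. The errors from energy, depth and angle are all bounded. The resulting cost for accuracy $\epsilon$ is optimal up to logarithms among cross sections of bounded slope.

These are operation counts in exact arithmetic. We report no implementation or timings, and on coarse grids the logarithms and constants may outweigh the gain. The cost grows with the oscillation phase. As tau losses become continuous ($\bar y\to0$), the bound per chord weakens to $N^{3/2}$ and the bound for all angles to $N^2$, up to logarithms. Smoother cross sections may allow higher-order grids, to which the lower bound does not apply.

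On the physical side, Eq. (3) neglects the tau mass in the production kinematics and corrections beyond one-boson exchange. The separable form of the tau losses is a model assumption.

## Appendix A: The inner product

We prove Eq. (18). Let $\mathcal A$ be $nA_N+B_N-1/X$ without the commutators, acting on the list of all matrix entries in all bins. It has nonnegative off-diagonal elements and, by condition 1, nonpositive column sums.

Suppose that $v>0$ is constant on each block within each bin, and that $\mathcal Av\le0$ for all $n\in[n_{\min},n_{\max}]$. Set $\|G\|_v^2\propto\sum_i|G_i|^2/v_i$. The commutators are anti-Hermitian in this inner product. For the other terms we use

$$
\frac{|G_i||G_j|}{v_i}\le\frac12\Big(\frac{|G_i|^2v_j}{v_i^2}+\frac{|G_j|^2}{v_j}\Big),
$$

which is an equality for $i=j$. It gives

$$
{\rm Re}\sum_i\frac{\bar G_i(\mathcal AG)_i}{v_i}\le\frac12\sum_i\frac{|G_i|^2}{v_i^2}(\mathcal Av)_i+\frac12\sum_j\frac{|G_j|^2}{v_j}\sum_i\mathcal A_{ij}\le0 .
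$$

The remaining term $-1/X$ in $\mathcal G$ yields the first part of Eq. (18).

To construct $v$, take for each block and each bin with lower edge $E_i$

$$
v=\frac{E_i^{-\eta}}{\lambda_*},\qquad \lambda_*=\frac1X+\sum_{\alpha\in{\rm block}}\Pi(n_{\max}\sigma_\alpha+\Gamma_\alpha).
$$

Here $\eta\ge K+s/3$ is fixed below, and we require $h\le1/\eta$. This is the restriction on $N$ in the theorem.

For the loss processes, $(\Pi b)v$ is nonincreasing in energy, so $S$ contributes a nonpositive amount to $\mathcal Av$. Only tau entries and entries between active flavors receive gains from $C$ or $D$. The active cross sections are comparable on the energy range. The loss term for each such entry is therefore at least $c_1E_i^{-\eta}$, with $c_1>0$ independent of $\eta$.

For a kernel (5), condition 1 bounds the parent's weighted rate by $\lambda_*$. Interpolation reduces a shift by at most $h$. The gain is thus at most

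$$
cE_i^{-\eta}\,\frac{\int g\,z^{s+\eta}\,dz}{\int g\,z^s\,dz}.
$$

For a kernel (4), we have $nv(\tilde E)\le c\tilde E^{-\eta}/\sigma_{\min}$, where $\sigma_{\min}$ is the smallest active cross section. The cell that feeds energy $E$ through a transfer $\nu$ lies above $E+\nu$. The gain is thus at most

$$
\frac{cE_i^{-\eta}}{\sigma_{\min}}\,E_i^{a-2}\int_0^{E_{\max}}f(\nu)\,(1+\nu/E_{\max})^{-\eta}\,d\nu .
$$

In both bounds $c$ is independent of $\eta$. By dominated convergence, the factors multiplying $E_i^{-\eta}$ tend to zero as $\eta\to\infty$, uniformly over the bins. We fix $\eta$ so that their sum over channels is below $c_1$. Then $\mathcal Av\le0$.

Finally, $v_{\max}/v_{\min}\le c\Lambda/N$, and there are $O(N)$ entries. After normalizing $\|\cdot\|_v$, Cauchy–Schwarz gives the second part of Eq. (18).
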